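\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathbb B}
\newcommand{\YY}{\mathbb Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Risk sensitive control of many-server queues beyond the diffusion scale]
{Ergodic Risk Sensitive Control of Many-Server Queues Beyond the Diffusion Scale:\\ Closed-Form Value and Optimality of the $c\mu/\theta$ Rule}
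\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the scheduling of a Markovian multiclass queue with $n$ servers and abandonment under the ergodic risk sensitive criterion with risk parameter $\alpha$. For $\alpha$ of order $n^{-1/2}$ and critical load, the optimal value is known to converge to an eigenvalue of a nonlinear elliptic equation. We treat all larger $\alpha$ and all loads.

If the mean patience of each class is at least its mean service time, we find the optimal value in closed form and prove that the $c\mu/\theta$ priority rule attains it. The error is at most half the sum of the service rates, whatever $n$, $\alpha$, the costs and the arrival rates, and it is exponentially small in $\alpha^2n$. The same rule maximizes, up to this constant, the decay rate of the probability that the time-average cost exceeds any given level. These results extend to arbitrary convex capacity constraints. The condition on patience is sharp: one impatient class can make the formula, and every static priority rule, wrong by an amount of order $n$.

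For general many-server networks, with impatient classes, pool-dependent rates and feedback, we prove a variational formula for the optimal value with error $O(\alpha\sqrt n)$, and we construct stationary policies that attain it. The formula is a Lagrangian relaxation in which the prices of the servers fluctuate at random. Deterministic prices do not suffice.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the scheduling of $d$ classes of impatient customers in a large service system whose manager is averse to risk. With $Q_t$ the vector of queue lengths and $\kappa$ the vector of waiting costs, the ergodic risk sensitive control (ERSC) problem asks for the least possible value of
\begin{equation}\label{eq-intro}
\limsup_{T\to\infty}\frac1T\log\E\Big[e^{\alpha\int_0^T\kappa\cdot Q_t\,dt}\Big],
\end{equation}
where $\alpha>0$ is the risk parameter. The basic model is the `V' network with $n$ servers, in which class $i$ has arrival rate $\lambda_i$, service rate $\mu_i$ and abandonment rate $\gamma_i$. Two questions arise: how large is the optimal cost, and which policy should be used?

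In the Halfin--Whitt regime this model was analyzed under discounted cost in \cite{AMR04,HZ04} and under average cost in \cite{ABP15}. Anugu and Pang \cite{AP24} introduced the criterion \eqref{eq-intro} for it. They take $\alpha=n^{-1/2}$ and prove that the optimal value converges to the ERSC value of a $d$-dimensional diffusion. That value is characterized by a nonlinear eigenvalue problem (see \cite{BB23,AP25} for the general theory), and neither it nor the optimal control is explicit. Moreover, a risk parameter of order $n^{-1/2}$ responds to relative changes of order $n^{-1/2}$ in the rates. Protection against a surge in demand of a fixed percentage requires $\alpha$ of order one, where the diffusion model does not apply.

We answer both questions for risk parameters above the diffusion scale. Put $\pi_i=\kappa_i\mu_i/\gamma_i$, $\pi_0=0$, and
\begin{equation}\label{eq-G-intro}
G(\alpha)=\max_{0\le k\le d}\bigg\{\sum_{i=1}^d\frac{\lambda_i\,\alpha(\pi_i\wedge\pi_k)}{\mu_i-\alpha(\pi_i\wedge\pi_k)}-n\alpha\pi_k\bigg\}.
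\end{equation}
Suppose that $\gamma_i\le\mu_i$ for all $i$. Theorem~\ref{thm-main} shows that, whenever the optimal value is finite,
\[
G(\alpha)\ \le\ \text{optimal value}\ \le\ \text{cost of the $c\mu/\theta$ rule}\ \le\ G(\alpha)+\frac12\sum_{i=1}^d\mu_i .
\]
The $c\mu/\theta$ rule serves the classes in decreasing order of $\pi_i$. It uses neither $\alpha$ nor the arrival rates. These inequalities involve no limit. When the arrival rates are proportional to $n$, the error is in fact $O(e^{-c\alpha^2n})$, so the eigenvalue problem gives way to a formula as soon as $\alpha\sqrt n$ is large. Theorem~\ref{thm-tail} adds that the rule is optimal, up to the same constant, for the whole upper tail of the time-average cost.

The situation changes when some class has $\gamma_i>\mu_i$. Short bursts of demand can then do more damage than any steady overload. Theorem~\ref{thm-imp} shows that \eqref{eq-G-intro} and all static priority rules can be off by an amount of order $n$. This has no counterpart for the average cost, for which the $c\mu/\theta$ rule is optimal to order $n$ for all abandonment rates \cite{AGS10,AGS11}. Theorem~\ref{thm-net} gives the formula that replaces \eqref{eq-G-intro}. It holds for Markovian many-server networks of any topology.

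We now describe the method. Charge a price for each server and remove the capacity constraint. The customers then decouple, and the ERSC cost can be computed because the generator acts explicitly on the functions $e^{y\cdot x}$. For the average cost, linear programming duality shows that the best constant price loses nothing to first order. That argument is not available here: the relaxed cost is not concave in the price, and an upper bound must control all large deviations of the state, however far from equilibrium.

For the lower bounds in the multiclass queue we use an exponential change of measure. For the upper bound we construct a Lyapunov function of product form, whose drift is controlled by a difference of two convex functions. The maximum of this difference is $G(\alpha)$, which is an instance of Toland's duality \cite{Tol78}. Adding one exponential function for each candidate price makes the error exponentially small.

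For general networks, we observe that the Legendre transform of the logarithm of a value function of the $n$th system satisfies a first-order inequality that does not involve $n$. Conversely, every convex solution of this inequality yields a policy for every $n$. The first step is a lattice version of the principle that convex envelopes of supersolutions are supersolutions \cite{ALL97}. The resulting optimization over martingales is akin to the one found for games with incomplete information in \cite{CR09}.

Earlier work outside the diffusion scale falls into three groups.

\noindent\emph{Fluid scaling:} The $c\mu/\theta$ rule is due to Atar, Giat and Shimkin \cite{AGS10,AGS11}, who proved its asymptotic optimality for expected costs. How far the optimality of static priorities extends is raised as an open problem in \cite{Ward19}. Relaxation by a constant price goes back to Whittle \cite{Whi88}. Its tightness for expected costs is studied in \cite{WW90,Ver16}, and exponentially small errors are obtained under nondegeneracy and stability conditions in \cite{GGY23}.

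\noindent\emph{Large deviation scaling:} Risk sensitive problems with a fixed number of servers, over a finite horizon or up to an exit time, are related to differential games in \cite{ADS03,AGSh13}, and a priority rule is shown to be asymptotically optimal for a single server in \cite{AGSh14}. An exit time problem with many agents is treated in \cite{DLR19}. The decay rate for the number of abandonments in an uncontrolled single-class queue is computed in \cite{ABDW22}.

\noindent\emph{Moderate deviation scaling:} Finite horizon problems for multiclass queues are solved in \cite{AB14,Bis14}, again through differential games.

To our knowledge, the ERSC problem for many-server queues has not previously been solved at the moderate or the large deviation scale. Our results are confined to exponential times, linear costs and preemptive policies. At $\alpha=n^{-1/2}$ our error bounds are of order one, so they do not reprove the limit theorem of \cite{AP24}. They do determine its limit for large risk aversion (Remark~\ref{rem-HW}).

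\subsection{Organization of the paper}
Section~\ref{sec-model} contains the models and the results. Section~\ref{sec-var} develops the change of measure and the duality relations. The lower bounds are proved in Section~\ref{sec-low} and the upper bounds in Section~\ref{sec-up}. Section~\ref{sec-imp} treats impatient classes. The Appendix shows that random prices are needed.

\subsection{Notation}
We write $e_i$ for the unit vectors, $e$ for the vector of ones, $|x|$ for the $\ell^1$ norm and $\|x\|$ for the Euclidean norm. Inequalities between vectors are coordinatewise, and $[x,x']=\{z:x\le z\le x'\}$. A function on $\RR^d$ is called nondecreasing if it is so in each coordinate. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Model and Results}\label{sec-model}

\subsection{ERSC for multiclass queues with abandonment}\label{sec-queue}
Fix positive numbers $\lambda_i,\mu_i,\gamma_i,\kappa_i$, $1\le i\le d$. The \emph{capacity set} is a nonempty compact convex set $\cZ\subset\RR^d_+$ such that $[0,z]\subset\cZ$ for all $z\in\cZ$. When $x\in\ZZ_+^d$ customers are present, the numbers in service form an integer vector in $\cZ\cap[0,x]$. We call $\cZ$ \emph{integral} if it is a polytope and $\cZ\cap[0,x]$ has integer vertices for every $x\in\ZZ^d_+$.

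The `V' network has the integral capacity set $\{z\ge0:e\cdot z\le n\}$. Skill-based routing to several pools, with any compatibility graph and with class-dependent service rates, also gives an integral set, by the integrality of network flows. Customers who hold several resources at once give sets that need not be integral.

\begin{definition}\label{def-policy}
A \emph{policy} consists of a filtered probability space, an adapted c\`adl\`ag process $X$ in $\ZZ_+^d$ with deterministic $X_0$, and a predictable integer process $Z_t\in\cZ\cap[0,X_{t-}]$. With $Q_t=X_{t-}-Z_t$, the process $X$ jumps by $e_i$ with intensity $\lambda_i$, jumps by $-e_i$ with intensity $D_{i,t}=\mu_iZ_{i,t}+\gamma_iQ_{i,t}$, and has no other jumps.
\end{definition}

Idling, preemption, randomization and the use of history are all allowed. Set
\[
C_T\doteq\int_0^T\kappa\cdot Q_t\,dt,\qquad
J(\alpha,Z)\doteq\limsup_{T\to\infty}\frac1T\log\E\big[e^{\alpha C_T}\big],\qquad
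\Lambda(\alpha)\doteq\inf_ZJ(\alpha,Z).
\]
The initial state plays no role in our bounds and is left out of the notation.

\subsection{Optimality of the $c\mu/\theta$ rule}
Define
\[
\pi_i\doteq\frac{\kappa_i\mu_i}{\gamma_i},\qquad \BB\doteq[0,\pi],\qquad \bar\alpha\doteq\min_i\frac{\gamma_i}{\kappa_i},\qquad m\doteq\sum_i\mu_i,
\]
\[
\sigma(p)\doteq\max_{z\in\cZ}p\cdot z,\qquad \varphi_i(s_i)\doteq\frac{\lambda_is_i}{\mu_i-s_i},\qquad \varphi(s)\doteq\sum_i\varphi_i(s_i).
\]
For $0\le\alpha<\bar\alpha$, let
\begin{equation}\label{eq-G}
G(\alpha)\doteq\max_{p\in\BB}\big\{\varphi(\alpha p)-\alpha\sigma(p)\big\}.
\end{equation}

The \emph{$c\mu/\theta$ rule} $Z^*$ is the stationary policy that, in state $x$, maximizes $\pi\cdot z$ over $\cZ\cap[0,x]$ and rounds the maximizer down. If $\cZ$ is integral, it takes an integer maximizer. In the `V' network this is the static priority rule with indices $\pi_i$.

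If $\cZ$ is a polytope, fix a finite set $\cP\subset\BB$, with at least two points, that contains a maximizer of $p\cdot x-\sigma(p)$ over $\BB$ for every $x\ge0$. The vertices of the cells of $\BB$ on which $\sigma$ is linear form such a set. Put
\[
\Delta\doteq\min_{p\ne p'\in\cP}\ \sum_i\frac{\lambda_i}{\mu_i^2}(p_i-p_i')^2 .
\]
In the `V' network $\sigma(p)=n\max_ip_i$, so only vectors of the form $(\pi_i\wedge u)_i$ matter. Both objectives are convex in $u$ between consecutive points of $\{0,\pi_1,\dots,\pi_d\}$. Hence \eqref{eq-G} reduces to \eqref{eq-G-intro}, and we can take $\cP=\{(\pi_i\wedge\pi_k)_i:0\le k\le d\}$.

\begin{theorem}\label{thm-main}
The following hold.
\begin{enumerate}
\item[(i)] If $\alpha\ge\bar\alpha$, then $\Lambda(\alpha)=\infty$. If $0<\alpha<\bar\alpha$, then $\Lambda(\alpha)\ge G(\alpha)$.
\item[(ii)] Let $0<\alpha<\bar\alpha$, and let $\gamma_i\le\mu_i$ for all $i$. Then
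\[
J(\alpha,Z^*)\le G(\alpha)+m_0,
\]
where $m_0=m/2$ if $\cZ$ is integral and $m_0=3m/2$ otherwise.
\item[(iii)] Under the hypotheses of \textup{(ii)}, if $\cZ$ is integral and $\nu\doteq\min_i(\mu_i-\alpha\pi_i)$, then
\[
J(\alpha,Z^*)\le G(\alpha)+2m|\cP|\exp\Big(\frac{3m}{\nu}-\frac{\alpha^2\Delta}{8m}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem-HW}
Consider the `V' network with fixed $\gamma_i\le\mu_i$ and $\kappa_i$, and with $\lambda_i/n\to\bar\lambda_i>0$. Then $\Delta$ is of order $n$, so
\[
\Lambda(\alpha)=G(\alpha)+O(e^{-c\alpha^2n}),\qquad\text{uniformly in }0<\alpha\le\alpha_0<\bar\alpha .
\]
Since $Z^*$ is work conserving, this also holds for the infimum over work-conserving policies. Now let $\alpha=a/\sqrt n$, and suppose that $n^{-1/2}(n-\sum_i\lambda_i/\mu_i)\to\beta$. Expanding \eqref{eq-G-intro}, we find that the limit obtained in \cite{AP24}, for the cost vector $a\kappa$, equals
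\[
\Big(a^2\pi_{\min}^2\sum_i\frac{\bar\lambda_i}{\mu_i^2}-a\beta\pi_{\min}\Big)^++O(e^{-ca^2}),\qquad \pi_{\min}\doteq\min_{1\le i\le d}\pi_i .
\]
\end{remark}

Because a single policy is nearly optimal for all $\alpha$, it is also nearly optimal for tail probabilities. Let $\cI(a)\doteq\sup_{0\le\alpha<\bar\alpha}\{\alpha a-G(\alpha)\}$.

\begin{theorem}\label{thm-tail}
Let $a>0$. Under every policy,
\[
\liminf_{T\to\infty}\frac1T\log\PP(C_T\ge aT)\ge-\cI(a).
\]
If $\gamma_i\le\mu_i$ for all $i$, then under the $c\mu/\theta$ rule
\[
\limsup_{T\to\infty}\frac1T\log\PP(C_T\ge aT)\le-\cI(a)+m_0 .
\]
\end{theorem}

If $\lambda$, $\cZ$ and $a$ are multiplied by $n$, then so is $\cI(a)$, while $m_0$ does not change. The next theorem shows that the bound $\gamma_i/\mu_i\le1$ cannot be relaxed.

\begin{theorem}\label{thm-imp}
Let $\gamma_2>\mu_2>0$ be arbitrary. There are $\mu_1=\gamma_1$, costs $\kappa_i<\gamma_i$, rates $\bar\lambda_i$ and a constant $c>0$ with the following property. For all large $n$, the initially empty two-class `V' network with $n$ servers and $\lambda_i=n\bar\lambda_i$ satisfies $\Lambda(1)\ge G(1)+cn$, and both static priority rules have $J(1,Z)\ge\Lambda(1)+cn$.
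\end{theorem}

\subsection{Asymptotic optimality in general networks}\label{sec-net}
Each customer now has a state $i\in\{1,\dots,d\}$ and is given an action $a$ from a finite set that may depend on $i$. Under this action the customer
\begin{itemize}
\item incurs cost at rate $c_{ia}\ge0$;
\item moves to state $j$ at rate $\Gamma^a_{ij}\ge0$, where $j=0$ means leaving the system;
\item holds a vector $w_{ia}\in\RR_+^K$ of resources.
\end{itemize}
The action $a=0$ (waiting) is always available. We assume that $w_{i0}=0$, and that $w_{ia}\ne0$ for $a\neq0$. In the $n$th system, customers arrive to state $i$ at rate $n\lambda_i\ge0$, and the total use of resources may not exceed $nb$, where $b\in(0,\infty)^K$. This covers parallel server networks with rates depending on both class and pool, as well as feedback, retrials, and changes of class in the queue.

Let $Z_{ia}$ be the number of customers in state $i$ who are given action $a$. Policies and their costs are defined as in Section~\ref{sec-queue}, with $C_T=\int_0^T\sum_{i,a}c_{ia}Z_{ia,t}\,dt$. We denote the optimal value by $\Lambda^n(\alpha)$. For $y\in\RR^d$, with $y_0=0$, and for prices $p\in\RR^K_+$, put
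\begin{gather*}
A(y)\doteq\sum_i\lambda_i(e^{y_i}-1),\qquad h_{ia}(y)\doteq\alpha c_{ia}+\sum_j\Gamma^a_{ij}(e^{y_j-y_i}-1),\\
v_i(y,p)\doteq\min_a\{h_{ia}(y)+p\cdot w_{ia}\}.
\end{gather*}

\begin{assumption}\label{ass}
There are $\bar y\in\RR^d_+$ and $\eta>0$ such that $c_{i0}+\sum_j\Gamma^0_{ij}(e^{\bar y_j-\bar y_i}-1)\le-\eta$ for all $i$.
\end{assumption}

The assumption makes the total cost of a customer who is never served exponentially integrable. For the `V' network it reads $\kappa_i<\gamma_i$, which by Theorem~\ref{thm-main}(i) is necessary for a finite value at $\alpha=1$.

Let $\YY\doteq[0,\alpha\bar y]$, and let $\mathfrak C$ be the cone of convex nondecreasing $C^1$ functions on $\RR^d$. Let $\mathfrak M$ be the set of compactly supported probability measures $\varpi$ on $\YY\times\RR_+^K$ such that
\begin{equation}\label{eq-constraint}
\int\nabla\Phi(y)\cdot v(y,p)\,\varpi(dy,dp)\ge0\qquad\text{for all }\Phi\in\mathfrak C .
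\end{equation}
Define
\begin{equation}\label{eq-formula}
\Lambda^*(\alpha)\doteq\sup_{\varpi\in\mathfrak M}\int\big(A(y)-b\cdot p\big)\,\varpi(dy,dp).
\end{equation}

\begin{theorem}\label{thm-net}
Under Assumption~\ref{ass}, the supremum in \eqref{eq-formula} is attained, and there is a constant $C$ such that
\[
n\Lambda^*(\alpha)\le\Lambda^n(\alpha)\le n\Lambda^*(\alpha)+C\alpha\sqrt n\qquad\text{for all }n\ge1\text{ and }0<\alpha\le1 .
\]
The upper bound is achieved by a stationary policy, constructed in Section~\ref{sec-up-net}.
\end{theorem}

\begin{remark}
A point mass at $(y,p)$ lies in $\mathfrak M$ exactly when $v(y,p)\ge0$. The equation $v(y,p)=0$ is the Bellman equation for the logarithm of the exponential cost of one customer who pays the prices $p$. Thus point masses give the risk sensitive form of Whittle's relaxation.

More generally, let $(Y,p)$ be a bounded, stationary, right-continuous process in $\YY\times\RR_+^K$ such that $Y_t+\int_0^tv(Y_u,p_u)\,du$ is a martingale. Here $Y$ is the value process of one customer who faces random prices. Taking expectations in $\Phi(Y_t)\ge\Phi(Y_0)+\nabla\Phi(Y_0)\cdot(Y_t-Y_0)$, dividing by $t$ and letting $t\downarrow0$ shows that the law of $(Y_0,p_0)$ lies in $\mathfrak M$. In the example of the Appendix, \eqref{eq-formula} is strictly larger than the value of every deterministic price path.
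\end{remark}

\begin{remark}
The order $\alpha\sqrt n$ cannot be improved uniformly in $\alpha$. Take one class, $n$ servers, $\gamma=\mu$ and arrival rate $n\mu$. Then $X$ is an $M/M/\infty$ queue under every policy, and Jensen's inequality gives $\Lambda^n(\alpha)\ge c\alpha\sqrt n$. On the other hand $n\Lambda^*(\alpha)=G(\alpha)=O(\alpha^2n)$.
\end{remark}

\section{Variational formulations}\label{sec-var}

\subsection{Lyapunov functions and a change of measure}
In either model, let $\cA^z$ be the generator under the allocation $z$, plus multiplication by $\alpha$ times the cost rate. For the multiclass queue, with $q=x-z$ and $D_i=\mu_iz_i+\gamma_iq_i$,
\[
\cA^zF(x)=\sum_i\lambda_i\big(F(x+e_i)-F(x)\big)+\sum_iD_i\big(F(x-e_i)-F(x)\big)+\alpha\kappa\cdot q\,F(x).
\]

\begin{lemma}\label{lem-ver}
Suppose that $\inf F>0$ and $\cA^{z(x)}F(x)\le\ell F(x)$ for all $x$. Then the stationary policy $z(\cdot)$ has $J\le\ell$.
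\end{lemma}

\begin{proof}
The process $e^{\alpha C_t-\ell t}F(X_t)$ is a nonnegative local supermartingale. By Fatou's lemma, $\E[e^{\alpha C_T}]\le e^{\ell T}F(X_0)/\inf F$.
\end{proof}

We turn to the multiclass queue. For $0\le s<\mu_i$ let $y_i(s)\doteq\log\frac{\mu_i}{\mu_i-s}$. Then
\begin{equation}\label{eq-y}
\lambda_i(e^{y_i(s)}-1)=\varphi_i(s),\qquad e^{-y_i(s)}-1=-\frac{s}{\mu_i},\qquad \varphi_i'(s)=\frac{\lambda_i}{\mu_i}e^{2y_i(s)} .
\end{equation}
For $s\in\RR^d$ define $I_i(s)\doteq s_i+\frac{\gamma_i}{\mu_i}(\pi_i-s_i)$. Direct substitution gives the identity
\begin{equation}\label{eq-id}
\kappa\cdot q-\sum_i\frac{s_i}{\mu_i}D_i=I(s)\cdot q-s\cdot x .
\end{equation}
For $s\in\BB$ we have $I(s)\ge s$. If $\gamma_i\le\mu_i$ for all $i$, we also have $I(s)\le\pi$. Therefore, for $s\in\BB$,
\begin{align}
I(s)\cdot q-s\cdot x&\ge-s\cdot z\ge-\sigma(s),\label{eq-id-low}\\
I(s)\cdot q-s\cdot x&\le\pi\cdot q-s\cdot x\qquad\text{if $\gamma_i\le\mu_i$ for all $i$}.\label{eq-id-up}
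\end{align}
The condition on patience enters the proofs only through \eqref{eq-id-up}.

\begin{lemma}\label{lem-tilt}
Let $s_t$ be a measurable deterministic path with $0\le s_{i,t}\le\bar s_i<\mu_i$, and put $y_{i,t}=y_i(s_{i,t})$. For any policy define $L_T$ by
\begin{equation}\label{eq-L}
\log L_T=\int_0^Ty_t\cdot dX_t-\int_0^T\Big(\varphi(s_t)-\sum_i\frac{s_{i,t}}{\mu_i}D_{i,t}\Big)dt .
\end{equation}
Then $\widetilde\PP\doteq L_T\PP$ is a probability measure. Under it, the arrival and departure intensities on $[0,T]$ are $\lambda_ie^{y_{i,t}}$ and $D_{i,t}e^{-y_{i,t}}$, and $X_{i,t}-X_{i,0}$ is stochastically dominated by a Poisson variable with mean
\begin{equation}\label{eq-mean}
\frac{\lambda_i}{\mu_i\wedge\gamma_i}\Big(\frac{\mu_i}{\mu_i-\bar s_i}\Big)^2 .
\end{equation}
If $y$ is Lipschitz, then
\begin{equation}\label{eq-tilt}
J(1,Z)\ge\limsup_{T\to\infty}\frac1T\,\widetilde\E\int_0^T\Big(\varphi(s_t)+(\dot y_t-s_t)\cdot X_t+I(s_t)\cdot Q_t\Big)dt .
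\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-y}, $L$ is the likelihood ratio in Girsanov's theorem for point processes \cite[Chapter~VI]{Bre81} that corresponds to the stated intensities. Stopped at the $k$th jump, it is a bounded martingale on $[0,T]$. Under the stopped measures the arrival intensities are bounded, and the number of jumps is at most $|X_0|$ plus twice the number of arrivals. The probability of $k$ jumps before $T$ thus tends to zero, which gives $\E[L_T]=1$.

The departure intensity of class $i$ under $\widetilde\PP$ is at least $(\mu_i\wedge\gamma_i)e^{-y_i(\bar s_i)}X_{i,t-}$. Comparison with an $M/M/\infty$ queue gives \eqref{eq-mean}.

Finally, $\log\E[e^{C_T}]\ge\widetilde\E[C_T-\log L_T]$ by Jensen's inequality. Integrate by parts in \eqref{eq-L} and apply \eqref{eq-id}. The boundary terms have bounded expectations by \eqref{eq-mean}, and \eqref{eq-tilt} follows.
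\end{proof}

\subsection{Two duality relations}
We use the following case of the minimax theorem \cite{Fan53}. If a function on a product of two convex sets is affine in each variable, and one of the sets is compact with the function continuous in that variable, then the infimum and the supremum can be interchanged.

\begin{lemma}\label{lem-f}
For $x\in\RR_+^d$,
\[
f(x)\doteq\min_{z\in\cZ\cap[0,x]}\pi\cdot(x-z)=\max_{p\in\BB}\{p\cdot x-\sigma(p)\}.
\]
\end{lemma}

\begin{proof}
If $z\in\cZ$, then $z\wedge x\in\cZ$. Hence $f(x)=\min_{z\in\cZ}\sum_i\pi_i(x_i-z_i)^+=\min_{z\in\cZ}\max_{p\in\BB}p\cdot(x-z)$. Now interchange the minimum and the maximum.
\end{proof}

For the general network and $x\in\RR^d_+$, define
\begin{equation}\label{eq-H}
H(x,y)\doteq A(y)+\min\Big\{\sum_{i,a}z_{ia}h_{ia}(y):\ z\ge0,\ \sum_az_{ia}=x_i,\ \sum_{i,a}z_{ia}w_{ia}\le b\Big\}.
\end{equation}
By linear programming duality,
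\begin{equation}\label{eq-H-dual}
H(x,y)=\max_{p\in\RR^K_+}\big\{A(y)-b\cdot p+x\cdot v(y,p)\big\}.
\end{equation}
For $y$ in a bounded set, the prices can be restricted to a cube $[0,\bar p]^K$. Indeed, once $p_k\ge\bar p$ with $\bar p$ large, no action that uses resource $k$ is better than waiting, so lowering $p_k$ to $\bar p$ leaves $v$ unchanged. In particular, $H$ is continuous, and it is convex in $x$.

\begin{lemma}\label{lem-dual}
The supremum in \eqref{eq-formula} is attained, and
\[
\Lambda^*(\alpha)=\inf_{\Phi\in\mathfrak C}\max_{y\in\YY}H(\nabla\Phi(y),y)\ge0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq-H-dual}, for every large $\bar p$ the inf-max equals
\[
\inf_{\Phi\in\mathfrak C}\max_\varpi\int\big(A(y)-b\cdot p+\nabla\Phi(y)\cdot v(y,p)\big)\,d\varpi,
\]
where $\varpi$ ranges over the compact set of probability measures on $\YY\times[0,\bar p]^K$. Interchange the two operations. Since $\mathfrak C$ is a cone, the inner infimum is $\int(A-b\cdot p)\,d\varpi$ if \eqref{eq-constraint} holds, and $-\infty$ otherwise. The measures satisfying \eqref{eq-constraint} form a closed set, so the maximum is attained. It is nonnegative because the point mass at $(0,0)$ lies in $\mathfrak M$.
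\end{proof}

\section{Proofs of the lower bounds}\label{sec-low}

Replacing $\kappa$ by $\alpha\kappa$ multiplies $\pi$, $\BB$ and $\cP$ by $\alpha$, and leaves $Z^*$ unchanged. We therefore take $\alpha=1$ in the proof of Theorem~\ref{thm-main}, and write $G=G(1)$.

\subsection{Proof of Theorem~\ref{thm-main}(i)}
Let $p\in\BB$ satisfy $p_i<\mu_i$ for all $i$. Applying \eqref{eq-tilt} with $s_t\equiv p$, and then \eqref{eq-id-low}, we get $J(1,Z)\ge\varphi(p)-\sigma(p)$ for every policy. If $\bar\alpha>1$, then every $p\in\BB$ is allowed, and $\Lambda(1)\ge G$. Otherwise $\pi_i\ge\mu_i$ for some $i$, and we let $p_i\uparrow\mu_i$. \qed

\subsection{The lower bound in Theorem~\ref{thm-tail}}
Let $g_p(\alpha)\doteq\varphi(\alpha p)-\alpha\sigma(p)$. Then $G=\max_{p\in\BB}g_p$ is convex, $G(0)=0$, and $G(\alpha)\to\infty$ as $\alpha\uparrow\bar\alpha$. Fix $a'>a$, and let $\alpha$ attain the supremum in $\cI(a')$. Call $p$ active if $g_p(\alpha)=G(\alpha)$. The right and left derivatives of $G$ at $\alpha$ are the largest and the smallest values of $g_p'(\alpha)$ over active $p$. Hence there are active $p^1,p^2$ and weights $\omega_1,\omega_2\ge0$, with sum one, such that
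\begin{equation}\label{eq-mix}
\omega_1g_{p^1}'(\alpha)+\omega_2g_{p^2}'(\alpha)\ge a',\qquad\text{with equality if }\alpha>0.
\end{equation}
Split $[0,T]$ into intervals $T_1,T_2$ of lengths $\omega_1T,\omega_2T$, and apply Lemma~\ref{lem-tilt} with $s_t=\alpha p^k$ on $T_k$.

Under $\widetilde\PP$, the increment of $X_i$ over $T_k$ has bounded first absolute moment. The compensated arrival and departure processes have variances $O(T)$. Writing $o(1)$ for terms that tend to zero in $\widetilde\PP$-probability, we deduce from the balance of arrivals and departures that
\[
\frac1T\int_{T_k}D_{i,t}\,dt=\omega_k\lambda_ie^{2y_i(\alpha p^k_i)}+o(1)=\omega_k\mu_i\varphi_i'(\alpha p^k_i)+o(1).
\]
By \eqref{eq-id} and \eqref{eq-id-low}, $\kappa\cdot Q\ge\sum_ip_i^kD_i/\mu_i-\sigma(p^k)$. It follows that
\[
\frac{C_T}T\ge\sum_k\omega_kg'_{p^k}(\alpha)+o(1)\ge a'+o(1).
\]
By \eqref{eq-L} and \eqref{eq-mix},
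\[
\frac1T\log L_T=\sum_k\omega_k\big(\alpha g'_{p^k}(\alpha)-g_{p^k}(\alpha)\big)+o(1)=\cI(a')+o(1).
\]
Since $\PP(C_T\ge aT)=\widetilde\E[L_T^{-1};C_T\ge aT]$, the lower limit in the theorem is at least $-\cI(a')$. The function $\cI$ is finite and convex, hence continuous, and we let $a'\downarrow a$. \qed

\subsection{The lower bound in Theorem~\ref{thm-net}}
By the convexity of the exponential function, Assumption~\ref{ass} gives $h_{i0}(\alpha\bar y)\le-\alpha\eta$. At most $Cn$ customers are given an action other than waiting. Writing $z\cdot h=\sum_{i,a}z_{ia}h_{ia}$, we have, for every feasible allocation $z$ in state $x$,
\begin{equation}\label{eq-drift}
\frac{\cA^ze^{y\cdot x}}{e^{y\cdot x}}=nA(y)+z\cdot h(y),\qquad nA(\alpha\bar y)+z\cdot h(\alpha\bar y)\le\alpha(Cn-\eta|x|).
\end{equation}
Fix $n$ and $\alpha$, and take $\ell'>\ell>\Lambda^n(\alpha)$. It suffices to show that $n\Lambda^*(\alpha)\le\ell'$.

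\smallskip\noindent\emph{Step 1: a Bellman inequality.} Let
\[
F(x)\doteq\inf\E\int_0^\infty e^{\alpha C_t-\ell t}dt\in[1/\ell,\infty],
\]
the infimum being over policies started at $x$. This is finite at the given initial state. We claim that whenever $F(x)<\infty$, some feasible $z$ satisfies $\cA^zF(x)\le\ell F(x)$.

Suppose not. There are finitely many feasible $z$, so for a large constant $k>F(x)$ they all satisfy $\cA^z(F\wedge k)(x)\ge\ell F(x)$. Let $\zeta$ be the minimum of $1$ and the first jump time. Dynkin's formula gives $\E[e^{\alpha C_\zeta-\ell\zeta}F(X_\zeta)]\ge F(x)$ under every policy started at $x$. Conditioning at time $\zeta$ yields again a policy, so
\[
\E\int_0^\infty e^{\alpha C_t-\ell t}dt\ge\E\int_0^\zeta e^{-\ell t}dt+F(x).
\]
The first term on the right is bounded away from zero, uniformly over policies. This contradicts the definition of $F(x)$.

\smallskip\noindent\emph{Step 2: growth at infinity.} Choose $\hat y$ with $\hat y_i>\alpha\bar y_i$ and $h_{i0}(\hat y)<0$ for all $i$. As in \eqref{eq-drift}, $\cA^ze^{\hat y\cdot x}$ is bounded above, uniformly in $x$ and $z$. Let $\hat F(x)\doteq F(x)+\eps e^{\hat y\cdot x}$. For small $\eps>0$, the allocation from Step~1 satisfies $\cA^z\hat F(x)\le\ell'\hat F(x)$ wherever $F(x)<\infty$.

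\smallskip\noindent\emph{Step 3: the Legendre transform.} Let $O$ be a bounded open neighborhood of $\YY$ whose closure lies strictly below $\hat y$. For $y\in O$ set
\[
\Phi_0(y)\doteq\frac1n\max_{x\in\ZZ_+^d}\big\{y\cdot x-\log\hat F(x)\big\}.
\]
The expression in braces tends to $-\infty$ as $|x|\to\infty$, uniformly in $y\in O$. Hence only finitely many $x$ matter. The maximum over these $x$ extends $\Phi_0$ to a convex nondecreasing Lipschitz function on $\RR^d$.

Let $\Phi_0$ be differentiable at $y\in O$. The maximizer is then $x=n\nabla\Phi_0(y)$, and $\hat F(x')/\hat F(x)\ge e^{y\cdot(x'-x)}$ for all $x'$. Therefore
\[
\ell'\ge\frac{\cA^z\hat F(x)}{\hat F(x)}\ge nA(y)+z\cdot h(y)\ge nH(\nabla\Phi_0(y),y).
\]
Let $\Phi_\delta\in\mathfrak C$ be a mollification of $\Phi_0$ at scale $\delta$. Recall that $H$ is convex in $x$ and uniformly continuous on compact sets. Jensen's inequality thus gives $\max_{y\in\YY}H(\nabla\Phi_\delta(y),y)\le\ell'/n+o(1)$ as $\delta\downarrow0$. Lemma~\ref{lem-dual} completes the proof. \qed

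\section{Proofs of the upper bounds}\label{sec-up}

\subsection{Proof of Theorem~\ref{thm-main}(ii)}
Recall that $\alpha=1$, so that $\pi_i<\mu_i$. For $\xi\ge0$, let $s_i(\xi)$ be the maximizer of $s\xi-\varphi_i(s)$ over $s\in[0,\pi_i]$. Write $s(x)=(s_i(x_i))_i$. By \eqref{eq-y},
\begin{equation}\label{eq-s}
e^{y_i(s_i(\xi))}=\Big(1\vee\sqrt{\mu_i\xi/\lambda_i}\Big)\wedge e^{y_i(\pi_i)}.
\end{equation}
For $p\in\BB$ define
\[
\varphi^*(x)\doteq s(x)\cdot x-\varphi(s(x))=\max_{s\in\BB}\{s\cdot x-\varphi(s)\},\qquad B_p(x)\doteq\varphi^*(x)-p\cdot x+\varphi(p)\ge0 .
\]
Our Lyapunov function is
\[
F(x)\doteq\prod_{i=1}^d\prod_{k=1}^{x_i}e^{y_i(s_i(k))}\ge1 .
\]

\begin{lemma}\label{lem-F}
For arbitrary abandonment rates with $\kappa_i<\gamma_i$, and for every feasible $z$,
\[
\frac{\cA^zF(x)}{F(x)}\le\frac m2+\varphi(s(x))+I(s(x))\cdot q-s(x)\cdot x .
\]
\end{lemma}

\begin{proof}
By \eqref{eq-y} and \eqref{eq-id}, the left side equals
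\[
\sum_i\varphi_i(s_i(x_i+1))+I(s(x))\cdot q-s(x)\cdot x .
\]
The right side of \eqref{eq-s} is Lipschitz in $\xi$ with constant $\mu_i/(2\lambda_i)$. Hence $\varphi_i(s_i(x_i+1))\le\varphi_i(s_i(x_i))+\mu_i/2$.
\end{proof}

Now let $\gamma_i\le\mu_i$ for all $i$, and let $\cA$ denote $\cA^z$ under the $c\mu/\theta$ rule. Fix $x$, and let $p^*$ attain the maximum in Lemma~\ref{lem-f}. Then
\begin{equation}\label{eq-toland}
f(x)-\varphi^*(x)=\varphi(p^*)-\sigma(p^*)-B_{p^*}(x)\le G-B_{p^*}(x).
\end{equation}
If $\cZ$ is integral, then $\pi\cdot q=f(x)$. Lemma~\ref{lem-F}, \eqref{eq-id-up} and \eqref{eq-toland} give
\begin{equation}\label{eq-AF}
\cA F(x)\le\Big(G+\frac m2-B_{p^*}(x)\Big)F(x).
\end{equation}
In general, rounding increases $\pi\cdot q$ by at most $\sum_i\pi_i\le m$. In both cases the assertion follows from Lemma~\ref{lem-ver}. \qed

\medskip
The upper bound in Theorem~\ref{thm-tail} now follows from $\PP(C_T\ge aT)\le e^{-\alpha aT}\E[e^{\alpha C_T}]$, by optimizing over $\alpha$.

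\subsection{Proof of Theorem~\ref{thm-main}(iii)}
In \eqref{eq-AF}, the drift exceeds $G$ only where $B_{p^*}$ is of order one. In that region a pure exponential has drift at most $G$. We add these exponentials to a small multiple of $F$.

We have $\nabla\varphi^*=s$ and $s_i(\varphi_i'(p_i))=p_i$ for $p\in\BB$. Hence
\[
B_p(x)=\sum_i\int_{\varphi_i'(p_i)}^{x_i}\big(s_i(\xi)-p_i\big)d\xi .
\]
Define
\[
U_p(x)\doteq\sum_i\int_{\varphi_i'(p_i)}^{x_i}\big(y_i(s_i(\xi))-y_i(p_i)\big)d\xi,\qquad V(x)\doteq\sum_i\int_0^{x_i}y_i(s_i(\xi))\,d\xi,
\]
and let $F_p\doteq e^{V-U_p}$. Then $F_p(x)$ is a constant multiple of $e^{y(p)\cdot x}$, where $y(p)=(y_i(p_i))_i$.

Each $s_i$ is nondecreasing, and $1/m\le y_i'\le1/\nu$ on $[0,\pi_i]$. Therefore $B_p/m\le U_p\le B_p/\nu$. Comparing sums with integrals gives $0\le\log F-V\le\sum_iy_i(\pi_i)\le m/\nu$. Consequently
\begin{equation}\label{eq-compare}
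F_p\le e^{-B_p/m}F,\qquad F\le e^{(m+B_p)/\nu}F_p .
\end{equation}

Fix $x$, and choose the maximizer $p^*$ in $\cP$. By \eqref{eq-y}, \eqref{eq-id}, \eqref{eq-id-up} and \eqref{eq-toland}, every $p\in\cP$ satisfies
\begin{equation}\label{eq-AFp}
\frac{\cA F_p(x)}{F_p(x)}\le\varphi(p)-p\cdot x+f(x)\le G+B_p(x)-B_{p^*}(x).
\end{equation}
Suppose that $B_p(x)>B_{p^*}(x)$, so that $p\ne p^*$. Test the maximum defining $\varphi^*$ at $(p+p^*)/2$, and use $\varphi_i''\ge2\lambda_i/\mu_i^2$. This gives
\[
B_p(x)+B_{p^*}(x)\ge\varphi(p)+\varphi(p^*)-2\varphi\Big(\frac{p+p^*}2\Big)\ge\frac\Delta2 ,
\]
and hence $B_p(x)>\Delta/4$. Note also that $ue^{-u/m}\le me^{-u/(2m)}$ for $u\ge0$. From \eqref{eq-compare} and \eqref{eq-AFp} we conclude that, for every $p\in\cP$,
\[
(\cA-G)F_p(x)\le me^{-\Delta/(8m)}F(x).
\]

Set $\eps\doteq|\cP|e^{-\Delta/(8m)}$ and $\widetilde F\doteq\eps F+\sum_{p\in\cP}F_p\ge\eps$. Together with \eqref{eq-AF}, the last display gives
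\[
(\cA-G)\widetilde F(x)\le\eps\Big(\frac{3m}2-B_{p^*}(x)\Big)F(x).
\]
If the right side is positive, then $B_{p^*}(x)<3m/2$, and \eqref{eq-compare} yields $F(x)\le e^{3m/\nu}\widetilde F(x)$. In all cases, therefore, $\cA\widetilde F\le(G+2m\eps e^{3m/\nu})\widetilde F$. Lemma~\ref{lem-ver} completes the proof. \qed

\subsection{The upper bound in Theorem~\ref{thm-net}}\label{sec-up-net}
The constants in this proof do not depend on $n$, $\alpha$ or $\Phi$. On $\YY$, the quantities $|y|$, $A(y)$, $|h_{ia}(y)|$ and $\sup_p|v(y,p)|$ are at most $C\alpha$. By Lemma~\ref{lem-dual}, we can choose $\Phi\in\mathfrak C$ with
\[
\max_{y\in\YY}H(\nabla\Phi(y),y)\le\Lambda^*(\alpha)+\frac{\alpha}{\sqrt n}.
\]
Let $\eps\doteq1/(\alpha\sqrt n)$ and
\[
V(x)\doteq\max_{y\in\YY}\Big\{x\cdot y-\Phi(y)-\frac\eps2\|y\|^2\Big\}.
\]
The maximizer is $\nabla V(x)$. It is Lipschitz in $x$ with constant $1/\eps$, and $V\ge-\Phi(0)$.

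\smallskip\noindent\emph{The policy.} In state $X$, put $x=X/n$ and $y=\nabla V(x)$, and solve the linear program \eqref{eq-H}. With $z$ a solution, give action $a\ne0$ to $Z_{ia}=\lfloor nz_{ia}\rfloor$ customers in state $i$. All other customers wait.

\smallskip\noindent\emph{The first-order drift.} The optimality condition for $y$ is $x=\nabla\Phi(y)+\eps y+\chi$, where $\chi_i<0$ only if $y_i=0$, and $\chi_i>0$ only if $y_i=\alpha\bar y_i$. In the first case $v_i(y,p)\ge0$ for all $p$. In the second case $v_i(y,p)\le h_{i0}(y)\le h_{i0}(\alpha\bar y)<0$. Thus $\chi\cdot v(y,p)\le0$ for all $p$, and \eqref{eq-H-dual} gives $H(x,y)\le H(\nabla\Phi(y),y)+C\eps\alpha^2$. Rounding changes $Z\cdot h(y)$ by at most $C\alpha$. Hence
\begin{equation}\label{eq-first}
nA(y)+Z\cdot h(y)\le n\Lambda^*(\alpha)+C\alpha\sqrt n .
\end{equation}

\smallskip\noindent\emph{The Lyapunov function.} For $\delta\in[0,1]$, let
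\[
F(X)\doteq\exp\big((1-\delta)nV(X/n)+\delta\alpha\bar y\cdot X\big),\qquad y^\delta\doteq(1-\delta)y+\delta\alpha\bar y .
\]
Every jump $\xi$ satisfies $\|\xi\|^2\le2$, so
\[
\log\frac{F(X+\xi)}{F(X)}\le y^\delta\cdot\xi+\frac1{n\eps}=y^\delta\cdot\xi+\frac\alpha{\sqrt n}.
\]
The total jump rate is at most $C(n+|X|)$. Therefore, with a constant $C_1$ that does not depend on $\delta$,
\[
\frac{\cA^ZF(X)}{F(X)}\le nA(y^\delta)+Z\cdot h(y^\delta)+\frac{C_1\alpha}{\sqrt n}(n+|X|).
\]
The functions $A$ and $h_{ia}$ are convex. By \eqref{eq-drift} and \eqref{eq-first}, the right side is at most
\[
n\Lambda^*(\alpha)+C\alpha\sqrt n+\delta\alpha(Cn-\eta|X|)+\frac{C_1\alpha}{\sqrt n}(n+|X|).
\]
If $\sqrt n\ge C_1/\eta$, take $\delta=C_1/(\eta\sqrt n)$. The terms containing $|X|$ cancel, and Lemma~\ref{lem-ver} gives the result. For the finitely many remaining $n$, take $F=e^{\alpha\bar y\cdot X}$. Then \eqref{eq-drift} gives $J\le C\alpha n$, which suffices after increasing $C$. \qed

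\section{Proof of Theorem~\ref{thm-imp}}\label{sec-imp}

Write $\mu=\mu_2$ and $r=\gamma_2/\mu_2>1$, and fix $1<r_1<r_2<r$. For a small $\eps>0$, set
\[
\pi_2=\eps,\quad\pi_1=r_1\eps,\quad P=r_2\eps,\quad M=\eps^{-2},\quad\beta=2P+\pi_1-\eps^2,\quad N=\frac n{M+\beta}.
\]
The parameters of the network are
\[
\mu_1=\gamma_1=M,\qquad\kappa_1=\pi_1,\qquad\kappa_2=r\eps,\qquad\lambda_1=NM^2,\qquad\lambda_2=2PN\mu .
\]
Thus class 1 is fast and carries most of the load, while class 2 is impatient and has the lower index. We first fix $\eps$ small enough for all the estimates below, and then let $n\to\infty$. We have
\[
I_1\equiv\pi_1,\qquad I_2(s)=r\eps-(r-1)s_2 .
\]
For a scalar $p$, let
\[
\psi(p)\doteq\frac{\varphi_1(p)+\varphi_2(p)-np}{N}=\frac{Mp^2}{M-p}-\beta p+\frac{2P\mu p}{\mu-p}.
\]
For $0\le p\le P$ we have $\psi(p)=p(p-\pi_1)+O(\eps^3)$. Also $\psi(\pi_1)\ge\eps^2\pi_1>0$.

\smallskip\noindent\emph{Step 1: $G(1)=0$.} In \eqref{eq-G-intro}, the terms with $k=2$ and $k=1$ equal $N(-(r_1-1)\eps^2+O(\eps^3))$ and $N(-2r_2(r_1-1)\eps^2+O(\eps^3))$, respectively. Both are negative.

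\smallskip\noindent\emph{Step 2: periodic prices.} Let $p_t\in[0,P]$ have period one, and let $\langle\cdot\rangle$ denote the average over a period. With $S_i$ exponential of rate $\mu_i$, put
\[
R_{i,t}\doteq\E\exp\Big(\int_t^{t+S_i}p_u\,du\Big),\qquad y_{i,t}\doteq\log R_{i,t},\qquad s_{i,t}\doteq\mu_i(1-R_{i,t}^{-1})\in[0,P].
\]
Then $\dot R_i=(\mu_i-p)R_i-\mu_i$. Hence $\dot y_i=s_i-p$ and $\langle\varphi_i(s_i)\rangle=\frac{\lambda_i}{\mu_i}\langle pR_i\rangle$. Since $e\cdot Z\le n$, \eqref{eq-tilt} gives
\begin{equation}\label{eq-per}
J(1,Z)\ge\langle\varphi(s)-np\rangle-\limsup_{T\to\infty}\frac1T\widetilde\E\int_0^T\sum_i\big(p_t-I_i(s_t)\big)^+Q_{i,t}\,dt .
\end{equation}
The means \eqref{eq-mean}, with $\bar s_i=P$, are $N(M+2P+O(\eps^4))$ for class 1 and $N\cdot O(\eps)$ for class 2. Both are less than $n=N(M+\beta)$. If class $i$ has priority, then $Q_i=(X_i-n)^+$, and its contribution to the last term of \eqref{eq-per} is $O(\sqrt n)$.

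\smallskip\noindent\emph{Step 3: bursts.} Choose $\tau\in(0,1)$, not depending on $\eps$, such that $(r-1)(\mu+2)r_2\tau\le r-r_2$. For $\hat p\in\{\pi_1,P\}$, let $p_t=\hat p$ on $[0,\tau)$ and $p_t=0$ on $[\tau,1)$. Since $\int_t^{t+S_2}p_u\,du\le P\tau(S_2+1)$, we have, for small $\eps$,
\[
s_{2,t}\le\mu\log R_{2,t}\le(\mu+2)P\tau,\qquad\text{and so}\qquad I_2(s_t)\ge P .
\]
For $t\in[0,\tau)$ we have $R_{1,t}\ge1+\hat p(1-e^{-M(\tau-t)})/M$, and $R_{2,t}\ge1$. It follows that
\begin{equation}\label{eq-burst}
\langle\varphi(s)-np\rangle\ge N\Big(\hat p\tau(\hat p-\pi_1+\eps^2)-\frac{\hat p^2}M\Big).
\end{equation}

For $\hat p=\pi_1$, the last term of \eqref{eq-per} vanishes under every policy. Hence $\Lambda(1)\ge N(r_1\tau\eps^3-r_1^2\eps^4)$. With Step~1, this proves the first assertion.

If class 1 has priority, take $\hat p=P$. Then \eqref{eq-per} and \eqref{eq-burst} give $J\ge Nr_2(r_2-r_1)\tau\eps^2-O(\sqrt n)$. If class 2 has priority, take the constant price $p_t\equiv\pi_1$ in \eqref{eq-per}, which gives $J\ge N\psi(\pi_1)-O(\sqrt n)$. Since $\psi(\pi_1)=O(\eps^3)$, both priority rules satisfy
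\begin{equation}\label{eq-prio}
J(1,Z)\ge N\psi(\pi_1)-O(\sqrt n).
\end{equation}

\smallskip\noindent\emph{Step 4: a better policy.} In state $x$, give priority to the class with the larger index $I_i=I_i(s(x))$, where $s(x)$ is given by \eqref{eq-s}. Both indices are positive. Lemma~\ref{lem-f}, with $I$ in place of $\pi$, gives $I\cdot q=\max_{p\ge0}\{\sum_ix_i(p\wedge I_i)-np\}$. Writing $s_i=s_i(x_i)$, we obtain from Lemma~\ref{lem-F} that
\[
\frac{\cA^zF(x)}{F(x)}\le\frac m2+\max_{p\ge0}\Big\{\sum_i\big[\varphi_i(s_i)+x_i(p\wedge I_i-s_i)\big]-np\Big\}.
\]
By the definition of $s_1$, the first bracket is at most $\varphi_1(p\wedge\pi_1)$.

Let $\hat\varphi_2$ equal $\varphi_2$ on $[0,\pi_2]$ and continue along the tangent line beyond $\pi_2$. We claim that the second bracket is at most $\hat\varphi_2(p)$. For $p\le\pi_2$ this follows from the definition of $s_2$. Let $p>\pi_2$. If $x_2\ge\varphi_2'(\pi_2)$, then $s_2=I_2=\pi_2$, and the bracket equals $\varphi_2(\pi_2)$. Otherwise it is at most $\varphi_2(\pi_2)+x_2(p-\pi_2)\le\hat\varphi_2(p)$. This proves the claim.

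The function $\varphi_1(p\wedge\pi_1)+\hat\varphi_2(p)-np$ vanishes at $0$ and is convex on $[0,\pi_1]$. It decreases beyond $\pi_1$, because $\varphi_2'(\pi_2)<n$. By Lemma~\ref{lem-ver},
\[
\Lambda(1)\le\frac m2+\Big(N\psi(\pi_1)-\big[\varphi_2(\pi_1)-\hat\varphi_2(\pi_1)\big]\Big)^+ .
\]
Both $N\psi(\pi_1)$ and the square bracket are positive multiples of $n$, whereas $m$ does not depend on $n$. Comparison with \eqref{eq-prio} proves the second assertion. \qed

\appendix
\section{Deterministic prices do not suffice}

Consider the model of Section~\ref{sec-net} with one customer state and one resource, and with $b=1$, $\lambda=2$ and $\alpha=1$. A waiting customer leaves at rate $1$ and has cost rate $1/10$. A customer with one server leaves at rate $1$ at no cost. A customer with two servers leaves at rate $6$ and has cost rate $1/5$. In terms of $u=1-e^{-y}$,
\[
A=\frac{2u}{1-u},\qquad v=\min\Big\{\frac1{10}-u,\ p-u,\ \frac15+2p-6u\Big\}.
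\]
Assumption~\ref{ass} holds for any $\bar y$ with $1-e^{-\bar y}>1/10$. Let $g_0\doteq\frac2{19}-\frac1{20}$, which is the value of the point mass at $u=p=\frac1{20}$.

Let $p_t\ge0$ be any deterministic price path, and let $y_t\ge0$ be a bounded solution of $\dot y=-v(y,p)$ on $[0,\infty)$. Then $u_t\le1/10$, since otherwise $y$ would grow without bound. For $u\le\frac1{20}$, we have $A-p+v\le A-u\le g_0$. For $\frac1{20}\le u\le\frac1{10}$, convexity gives $A-p+\frac v2\le A+\frac1{10}-3u\le g_0$. Thus $A(y_t)-p_t\le g_0+\frac d{dt}\Psi(y_t)$ almost everywhere, where $\Psi$ is piecewise linear with slope $1$ on the first range and slope $\frac12$ on the second. The long run average of $A(y_t)-p_t$ is therefore at most $g_0$.

Now let $\varpi$ give mass $\frac12$ to each of the points $(u,p)=(\frac1{25},0)$ and $(u,p)=(\frac3{50},\frac1{10})$. The values of $v$ at these points are $-\frac1{25}$ and $\frac1{25}$. Since $\Phi'$ is nondecreasing for $\Phi\in\mathfrak C$, \eqref{eq-constraint} holds. Hence
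\[
\Lambda^*(1)\ge\frac1{24}+\frac3{47}-\frac1{20}>g_0 .
\]

\end{document}
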